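\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Csol}{C_{\rm sol}}
\newcommand{\Ps}{P^\sharp_\hbar}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Decompositions of Helmholtz solutions at all frequencies,\\ and the sharp cost of trapping for the finite element method}
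\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galkowski, Lafontaine, Spence and Wunsch split solutions of black-box Helmholtz problems into an $H^2$ part obeying an elliptic bound and a regular part. They assume that the norm $\Csol$ of the solution operator is polynomially bounded in the wavenumber $k$. This paper proves a black-box decomposition with no assumption on $\Csol$. For Dirichlet, Neumann and transmission problems we then determine the bandwidth that the regular part needs, on a scale of regularity running from Lipschitz to analytic coefficients. For Gevrey-$s$ scatterers it is $\kappa=k+(\log\Csol)^s$, and the $hp$-FEM is quasioptimal at every frequency with $O(\kappa^d)$ unknowns.

We prove matching lower bounds, both for the decomposition and for Galerkin methods on arbitrary prescribed spaces. In particular, strongly trapping Gevrey-$s$ media can require order $k^{sd}$ unknowns, and for $C^\infty$ media no superpolynomial bound on $\Csol$ is enough to exclude the pollution effect.
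\end{abstract}

\section{Introduction}

\subsection{Context: frequency decompositions and the polynomial bound on the solution operator}

Melenk and Sauter \cite{MS10,MS11} wrote solutions of constant-coefficient Helmholtz problems as $u=u_{H^2}+u_\cA$, where $u_{H^2}$ is bounded in $H^2$ by the data, uniformly in $k$, and $u_\cA$ is analytic. They deduced that the $hp$-finite-element method ($hp$-FEM) is quasioptimal with $O(k^d)$ unknowns, and thus free of the pollution effect. Smooth coefficients in $\R^d$ were treated in \cite{LSW22}. Our starting point is \cite[Theorem A]{GLSW}, which gives such a decomposition in the black-box framework of Sj\"ostrand and Zworski \cite{SZ}.

Later work covers perfectly matched layers \cite{GLSW2,GS} and piecewise-analytic media \cite{BCM}. The most general results we know are those of Galkowski, Meliani and Spence \cite{GMS} and Galkowski \cite{Ga}. They allow Gevrey boundaries, and piecewise-smooth coefficients that are Gevrey at the boundaries.

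All these theorems on the absence of pollution assume that $\Csol(k)\le Ck^M$. This bound holds outside a set of frequencies of small measure \cite{LSW21}. Under strong trapping, however, $\Csol$ grows exponentially along a sequence \cite{Ra}, which for smooth coefficients and impenetrable obstacles is the fastest growth possible \cite{Bu}. The proof in \cite{GLSW} uses the polynomial bound to absorb remainders of size $O(k^{-\infty})\|u\|$. We ask what is true without it.

\subsection{The main results, stated informally}

\begin{itemize}
\item For every black-box operator and every frequency, the decomposition holds with $u_\cA$ spectrally localised to frequencies $\lesssim k+\log\Csol$ (Theorem \ref{A}). At this abstract level, exponential growth of $\Csol$ costs nothing.
\item Suppose that the gradients of the coefficients and the second derivatives of the boundaries can be approximated by polynomials of degree $O(\lambda)$ to within $O(e^{-\omega(\lambda)})$. Then $u_\cA$ can be chosen band-limited to $C\kappa$, up to the boundary, as soon as $\kappa\ge k$ and $\Csol\le e^{\omega(\kappa)}$ (Theorem \ref{B}). The $hp$-FEM is quasioptimal with $O(\kappa^d)$ unknowns as soon as $\kappa\ge k$ and $k\Csol\le\kappa e^{\omega(\kappa)}$ (Theorem \ref{B1}).
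\item Both conditions on $\kappa$ are sharp (Theorem \ref{C} and Corollary \ref{cor}).
\end{itemize}
For the standard classes this gives the following.
\begin{center}
\begin{tabular}{l|l|l|l}
scatterer & $\omega(t)$ & bandwidth of $u_\cA$ & (unknowns)$^{1/d}$\\ \hline
coefficients $C^{1+\sigma}$, boundaries $C^{2+\sigma}$ & $\sigma\log(1+t)$ & $k+\Csol^{1/\sigma}$ & $k+(k\Csol)^{1/(1+\sigma)}$\\
Gevrey-$s$ & $t^{1/s}$ & $k+(\log\Csol)^s$ & $k+(\log\Csol)^s$\\
analytic & $t$ & $k+\log\Csol$ & $k+\log\Csol$
\end{tabular}
\end{center}
The splitting in \cite{BCM} is formulated with a general stability constant, so we do not regard the finite-element statement in the last row as essentially new.

\subsection{The decomposition for Dirichlet, Neumann and transmission problems}

\subsubsection{Definitions}

Let $d\ge2$ and $k\ge1$. For $D\subset\R^d$, let $D^r$ and $D^r_\CC$ be its open $r$-neighbourhoods in $\R^d$ and $\CC^d$. We use the norms
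\[
\|v\|^2_{H^m_k(D)}:=\sum_{|\alpha|\le m}k^{2(m-|\alpha|)}\|\partial^\alpha v\|^2_{L^2(D)}.
\]
A bounded function on $\R^d$ is \emph{band-limited to $\mu$} if its Fourier transform is supported in $\overline{B_\mu}$. Such a function is entire.

\begin{definition}[The classes $C^m_\omega$]
A \emph{weight} is a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. Let $m\in\{1,2\}$, $K\ge1$, and let $D\subset B_K$ be open. We write $a\in C^m_\omega(D)$, with constant $K$, if $a$ has an extension with $\|a\|_{W^{m,\infty}(D^{1/K})}\le K$ and, for each $\lambda\ge1$, there is a polynomial $a_\lambda$ of degree at most $K\lambda$ with
\begin{equation}\label{class}
\|\partial^\alpha(a-a_\lambda)\|_{L^\infty(D^{1/K})}\le K\lambda^{|\alpha|-m}e^{-\omega(\lambda)},\qquad|\alpha|\le m.
\end{equation}
\end{definition}

The classical Jackson and Bernstein theorems identify the main examples. For $\omega=\sigma\log(1+t)$, $\sigma\ge0$, the class contains the functions that are $W^{m+\sigma,\infty}$ near $\overline D$. For $\omega=t^{1/s}$, $s\ge1$, it consists of the functions that are Gevrey-$s$ near $\overline D$. If $\omega(t)/\log t\to\infty$, it is contained in $C^\infty$.

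\begin{definition}[Scatterer of class $\omega$]\label{scat}
Let $\cO_-$ be a bounded open set, possibly empty, with connected open complement $\cO_+$. Let $\Gamma\subset\overline{\cO_+}\cap B_{R_1}$ be a closed hypersurface, possibly empty or disconnected, containing $\partial\cO_+$. The components of $\cO_+\setminus\Gamma$ are called \emph{pieces}. Let $A$ be real, symmetric and uniformly positive definite, let $n$ be uniformly positive, and let $A=I$ and $n=1$ outside $B_{R_1}$. Fix $R>R_1$.

The scatterer is \emph{of class $\omega$} if $\Gamma$ is locally, after a rotation, the graph of a $C^2_\omega$ function, and $A,n\in C^1_\omega(\Omega\cap B_{R+1})$ for every piece $\Omega$.
\end{definition}

Given $f\in L^2(B_R\cap\cO_+)$, let $u$ be the outgoing weak solution of
\begin{equation}\label{pde}
\cL u:=-\nabla\cdot(A\nabla u)-k^2nu=f\quad\text{in }\cO_+,
\end{equation}
with a homogeneous Dirichlet or Neumann condition on each component of $\partial\cO_+$. The weak formulation imposes transmission conditions on the rest of $\Gamma$. Let $\Csol=\Csol(k)$ be the least number $\ge1$ such that $\|u\|_{H^1_k(B_{R+1}\cap\cO_+)}\le\Csol\|f\|_{L^2}$ for all such $f$. Put $\Omega_R:=(B_R\cap\cO_+)\setminus\Gamma$.

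\subsubsection{The decomposition}

\begin{mainthm}{B}[Band-limited decomposition at every frequency]\label{B}
For every scatterer of class $\omega$ there is $C>0$ such that, for all $\kappa\ge k\ge1$ and all $f$, we have $u=u_{H^2}+u_\cA$ on $\Omega_R$, where
\begin{align}
\|u_{H^2}\|_{H^2_k(\Omega_R)}&\le C\big(1+\Csol(k)e^{-\omega(\kappa)}\big)\|f\|_{L^2},\\
\|\partial^\alpha u_\cA\|_{H^1_k(\Omega_R)}&\le C(C\kappa)^{|\alpha|}\Csol(k)\|f\|_{L^2}\quad\text{for all }\alpha.
\end{align}
On each piece, $u_\cA$ is the restriction of a function band-limited to $C\kappa$.
\end{mainthm}

The setting of \cite{GLSW} is the lower end of this range: if $\Csol\le Ck^M$, take $\omega=M\log(1+t)$ and $\kappa=k$. Unlike in \cite{GLSW}, the two parts need not satisfy the boundary conditions separately. The application below does not need them to.

\subsubsection{Consequence for the $hp$-FEM}

Let $\cV$ be the space of $v\in H^1(B_R\cap\cO_+)$ vanishing on the Dirichlet boundary, with the $H^1_k$ norm, and let
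\[
a(v,w):=\int_{B_R\cap\cO_+}\big(A\nabla v\cdot\nabla\overline w-k^2nv\overline w\big)-\langle{\rm DtN}_kv,w\rangle_{\partial B_R},
\]
where ${\rm DtN}_k$ is the outgoing Dirichlet-to-Neumann map. This form is bounded with a constant $C_{\rm cont}$ independent of $k$, and $a(v,\overline w)=a(w,\overline v)$; see \cite[\S5.1]{GLSW}. The Galerkin method in $V\subset\cV$ is \emph{quasioptimal with constant $M$} if, for each $w\in\cV$, there is a unique $\mathcal Gw\in V$ with $a(w-\mathcal Gw,\cdot)=0$ on $V$, and $\|w-\mathcal Gw\|_{H^1_k}\le M\min_{v\in V}\|w-v\|_{H^1_k}$.

\begin{assumption}\label{mesh}
Let $d\in\{2,3\}$ and let $\widehat T$ be a regular simplex. The domain $B_R\cap\cO_+$ is triangulated exactly, without hanging nodes, by elements $T=F_T(\widehat T)$, each contained in one piece. The maps $F_{T'}^{-1}\circ F_T$ are affine on common edges and faces. Moreover $F_T=\Phi_T\circ L_T$, where, for a fixed $K$:
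\begin{itemize}
\item $L_T$ is affine, with $|DL_T|\le Kh_T$ and $|(DL_T)^{-1}|\le K/h_T$ for some $h_T\le h$;
\item $\Phi_T\in C^2_\omega(L_T\widehat T)$ with constant $K$, $\Phi_T$ is injective, and $|(D\Phi_T)^{-1}|\le K$.
\end{itemize}
We set $V_{h,p}:=\{v\in\cV:v\circ F_T\in\mathbb P_p\text{ for all }T\}$, $p\ge1$.
\end{assumption}

This is the mesh assumption of \cite[\S5]{MS10}, with analytic maps replaced by maps as regular as $\Gamma$.

\begin{mainthm}{B1}[Quasioptimality at every frequency]\label{B1}
Let the scatterer be of class $\omega$ and let Assumption \ref{mesh} hold. For each $\eps>0$ there is $c>0$, independent of $k,\kappa,h,p$, such that, if $\kappa\ge k\ge1$ and
\begin{equation}\label{thr}
k\Csol(k)\le\kappa e^{\omega(\kappa)},\qquad\frac{h\kappa}p\le c,\qquad p\ge\eps\log\big(k\Csol(k)\big),
\end{equation}
then the Galerkin method in $V_{h,p}$ is quasioptimal with constant $2C_{\rm cont}/A_{\min}$, where $A_{\min}$ is the ellipticity constant of $A$.
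\end{mainthm}

The first condition implies $\log(k\Csol)\le C\kappa$. On quasi-uniform meshes the other two can therefore be met with $\dim V_{h,p}\sim(p/h)^d\sim\kappa^d$.

\subsection{Sharpness of Theorems \ref{B} and \ref{B1}}\label{s:sharp}

Let $F$ be an orientation-preserving bi-Lipschitz map of $\R^d$ that is the identity outside one piece and outside a compact subset of $B_R$. The \emph{pull-back} of a scatterer by $F$ has the same geometry, and coefficients
\[
A_F:=(\det DF)\,DF^{-1}(A\circ F)DF^{-T},\qquad n_F:=(\det DF)\,n\circ F.
\]
Its solutions are $u\circ F$, with data $(\det DF)f\circ F$. Hence its $\Csol(k)$ is comparable to the original one, uniformly in $k$.

\begin{assumption}\label{large}
The scatterer is of class $\omega_0$. The real Lipschitz function $\zeta$ is compactly supported in $B_R$, vanishes outside a piece $\Omega$, and lies in $C^2_{\omega_0}(\Omega\cap B_{R+1})$. There are $\theta>0$, $k_j\to\infty$, $S_j\ge1$, and solutions $\phi_j$ of \eqref{pde} with $k=k_j$ and data $f_j$, such that
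\[
\|\phi_j\|_{H^1_k(B_{R+1}\cap\cO_+)}=1,\qquad\|f_j\|_{L^2}\le1/S_j,\qquad\|\zeta\nabla\phi_j\|_{L^2}\ge\theta.
\]
\end{assumption}

For smooth or Gevrey media with $\Gamma=\emptyset$, this holds with $S_j=\Csol(k_j)/2$ along \emph{every} sequence on which $\Csol\to\infty$ (Lemma \ref{examples}).

For a pull-back, we say that \emph{the decomposition with bandwidths $\kappa_j$ fails} if there is no $M$ such that, for all large $j$, $\phi_j\circ F=u_{H^2}+u_\cA$ with
\begin{equation}\label{weakdec}
\|u_{H^2}\|_{H^2(\Omega_R)}\le M/S_j,\qquad\|\partial^\alpha u_\cA\|_{L^2(\Omega_R)}\le e^{M\kappa_j}\big(M\max\{\kappa_j,|\alpha|\}\big)^{|\alpha|}\quad\text{for all }\alpha.
\end{equation}
The second bound asks much less of $u_\cA$ than Theorem \ref{B} gives. We say that \emph{the Galerkin method in $V_j$ fails} if there is no $M$ such that, for all large $j$, it is quasioptimal with constant $M$ at $k=k_j$ and computes $\phi_j\circ F$ with $H^1_k$ error at most $\eta$. Here $\eta>0$ depends only on $d,\zeta,\theta$ and is fixed in \S\ref{s:C}. For $hp$ spaces with $hk/p\to0$, failure means that there is no uniform quasioptimality constant.

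\begin{mainthm}{C}[Lower bounds]\label{C}
Let Assumption \ref{large} hold. Let $\omega$ be a weight with $\omega_0(\sigma t)-\omega(t)\to\infty$ as $t\to\infty$ for every $\sigma>0$, and let $\lambda_j/k_j\to\infty$.

(i) If $S_je^{-\omega(\lambda_j)}\to\infty$ and $k_j\le\kappa_j=o(\lambda_j)$, then the decomposition with bandwidths $\kappa_j$ fails for some pull-back of class $\omega$.

(ii) If $k_jS_j\lambda_j^{-1}e^{-\omega(\lambda_j)}\to\infty$, and $V_j\subset\cV$ are any spaces closed under complex conjugation with $\dim V_j=o(\lambda_j^d)$, then the Galerkin method in $V_j$ fails for some pull-back of class $\omega$.
\end{mainthm}

In (ii) the pull-back depends on the spaces. For arbitrary spaces this is unavoidable, since composition with $F$ turns good spaces for the original problem into good spaces for the pull-back.

\begin{corollary}\label{cor}
In each case below there are a geometry and a sequence $k_j\to\infty$ with the following property. For any bandwidths $\kappa_j\ge k_j$, or any conjugation-invariant spaces $V_j$, of the stated size, the decomposition, or the Galerkin method, fails for some scatterer of the stated kind.

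(i) For $s>1$: sizes $\kappa_j=o(k_j^s)$ and $\dim V_j=o(k_j^{sd})$, and Gevrey-$s$ media with $\Gamma=\emptyset$.

(ii) For a weight with $\omega(t)=o(t)$: sizes $\kappa_j=O(k_j)$ and $\dim V_j=O(k_j^d)$, and scatterers of class $\omega$.

(iii) For a function $S$ with $\log S(k)/\log k\to\infty$: sizes $\kappa_j$ and $\dim V_j$ polynomially bounded in $k_j$, and $C^\infty$ media with $\Gamma=\emptyset$ and $\Csol(k_j)\le S(k_j)$ for large $j$.
\end{corollary}

By \cite{Bu} and Theorems \ref{B} and \ref{B1}, the exponents in (i) are exact. Part (ii) says that, among these classes, only the analytic one is unaffected by exponential trapping. Part (iii) says that the polynomial bound in \cite[Theorem D]{GLSW}, a special case of their Theorem A, cannot be replaced by any superpolynomial bound.

\subsection{The ideas behind the proofs}

For Theorem \ref{A} we use the functional calculus of the reference operator, as in \cite{GLSW}, but apply it first to the data, as \cite{MS10} does with the Fourier transform. Ehrenpreis cutoffs \cite[\S1.4]{Ho} and an estimate on elliptic iterates in the spirit of \cite{KN} then replace the pseudodifferential calculus. They give exponentially small remainders.

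For Theorem \ref{B} we replace the coefficients and the boundary by their polynomial approximants. These stay bounded in a complex neighbourhood of width about $(\omega(\kappa)+\log\kappa)/\kappa$; analytic smoothing of this kind goes back to Moser \cite{Mo}. We remove the high frequencies of the data by the contraction argument of \cite{MS11,BCM}. Adding variables, as in \cite{Lin}, turns the equation into one without a large parameter, to which analytic regularity \cite{MN} applies. The resulting holomorphic extension crosses the boundary far enough to be cut off and band-limited.

For Theorem \ref{C} we use the invariance under changes of variables familiar from inverse problems \cite{KV}. A random displacement of size $\lambda^{-2}e^{-\omega(\lambda)}$ at frequency $\lambda$ is allowed in class $\omega$. It moves the solution in about $\lambda^d$ independent directions, and a space of smaller dimension cannot follow it.

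\subsection{The decomposition in the black-box setting}

The notation is that of \cite{GLSW} and is recalled in \S\ref{s:A}. In particular $\hbar=k^{-1}$, and $\Ps$ is the reference operator on the torus $\mathbb T=\R^d/(2R_\sharp\mathbb Z)^d$.

\begin{mainthm}{A}[Black-box decomposition with no resolvent assumption]\label{A}
Let $P_\hbar$ be a semiclassical black-box operator, equal to $-\hbar^2\Delta$ for $|x|\ge R_1$, and let $R_1<r_1<r_2<r_3<R<R'<R_\sharp$. There are constants $C$ and $C_l$, depending only on $d$, the radii and $l$, with the following property.

Let $0<\hbar\le1$, let $u\in\mathcal D_{\rm loc}$, and let $g=(P_\hbar-1)u$ be compactly supported in $B_R$. Let $\varrho\ge1$ be any number with $\|u\|_{\cH(B_{R'})}\le\varrho\|g\|$, and put $\lambda:=C(1+\hbar\log\varrho)$. Then $u=u_{H^2}+u^0_\cA+u^\infty_\cA$ on $B_R$, where:
\begin{itemize}
\item[(i)] $u_{H^2}\in\mathcal D^\sharp$ and $\|u_{H^2}\|+\|\Ps u_{H^2}\|\le C\|g\|$;
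\item[(ii)] $u^0_\cA$ is in the range of $1_{[-\lambda^2,\lambda^2]}(\Ps)$, and $\|u_\cA^0\|\le C\varrho\|g\|$;
\item[(iii)] $u^\infty_\cA$ is smooth, vanishes on $B_{R_1}$, is a trigonometric polynomial outside $B_{r_1}$, and
\[
\|\partial^\alpha u^\infty_\cA\|_{L^2(\mathbb T\setminus B_{r_1})}\le C(\lambda/\hbar)^{|\alpha|}\varrho\|g\|\quad\text{for all }\alpha;
\]
\item[(iv)] $\|(\Ps)^lu^0_\cA\|_{L^2(\mathbb T\setminus B_{r_3})}+\|(\Ps)^lu^\infty_\cA\|_{\cH(B_{r_2})}\le C_le^{-1/\hbar}\|g\|$ for all integers $l\ge0$.
\end{itemize}
If (iv) is dropped, one can take $u_\cA^\infty=0$.
\end{mainthm}

To compare with \cite[Theorem A]{GLSW}, suppose that their low-frequency estimate $\|\rho D(\alpha)\mathcal E(\Ps)v\|\le C_{\mathcal E}(\alpha,\hbar)\|v\|$ holds, with $\mathcal E$ continuous and nowhere zero on $[-\lambda^2,\lambda^2]$. By (ii) we may take $v=\mathcal E(\Ps)^{-1}u^0_\cA$, which gives
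\[
\|\rho D(\alpha)u^0_\cA\|\le C\,C_{\mathcal E}(\alpha,\hbar)\sup_{[-\lambda^2,\lambda^2]}|\mathcal E|^{-1}\,\varrho\|g\|.
\]
In the setting of \cite{SZ}, where $P_\hbar=-\hbar^2\Delta$ outside the black box, we thus obtain their conclusions with $\hbar^{-M-1}$ replaced by any $\varrho\le e^{C/\hbar}$. For larger $\varrho$ only $\lambda$ changes.

The paper \cite{GLSW} also allows smooth variable coefficients between the black box and $\partial B_{R_1}$, and makes $u_\cA^\infty$ entire there. In that region the regularity of the coefficients matters once $\varrho$ is superpolynomial, and Theorem \ref{local} below gives the corresponding statement.

\subsection{Plan of the paper}

Section \ref{s:A} proves Theorem \ref{A}. Section \ref{s:approx} contains approximation results. Sections \ref{s:B}, \ref{s:FEM} and \ref{s:C} prove Theorems \ref{B}, \ref{B1} and \ref{C}. The appendix proves the form of analytic regularity that we use.

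Positive constants $C,c$ may change from line to line, and never depend on $k$, $\kappa$ or multi-indices. The constants in the conclusion of a lemma depend on those in its hypotheses.

\section{The black-box framework and the proof of Theorem \ref{A}}\label{s:A}

\subsection{Recap}

We refer to \cite[\S2.1]{GLSW} and \cite[Chapter 4]{DZ} for the full definitions. The operator $P_\hbar$ is self-adjoint on $\cH=\cH_{R_0}\oplus L^2(\R^d\setminus B_{R_0})$, where $R_0<R_1$ and the measure is Lebesgue measure for $|x|\ge R_1$. The space $\mathcal D_{\rm loc}$ consists of the elements locally in its domain. Gluing the black box into $\mathbb T$ gives $\Ps$, with domain $\mathcal D^\sharp$. We use only the following facts.
\begin{itemize}
\item $\Ps$ is self-adjoint, agrees with $P_\hbar$ on $B_{R_\sharp}$, and acts as $-\hbar^2\Delta$ outside $B_{R_1}$. Smooth functions supported outside $\overline{B_{R_1}}$ belong to $\mathcal D^\sharp$.
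\item If $\chi\in C_c^\infty(B_{R_\sharp})$ equals one near $\overline{B_{R_1}}$ and $v$ is in $\mathcal D_{\rm loc}$ or $\mathcal D^\sharp$, then $\chi v\in\mathcal D^\sharp$ and $\Ps\chi v=\chi P_\hbar v-\hbar^2[\Delta,\chi]v$.
\end{itemize}

We also need Ehrenpreis' mollifiers. For $m\in\mathbb N$ and $r>0$, let $\varphi_{m,r}$ be the $m$-fold convolution of a standard mollifier of radius $r/m$. It is nonnegative, is supported in $B_r$ and has integral one. Putting at most one derivative on each factor gives
\begin{equation}\label{ehr}
\|\partial^\alpha\varphi_{m,r}\|_{L^1}\le(Cm/r)^{|\alpha|},\qquad|\alpha|\le m.
\end{equation}

\subsection{Proof of Theorem \ref{A}}

Normalise so that $\varrho\|g\|=1$.

\paragraph{Step 1: removing the high frequencies of the data.}
Let $g_L:=1_{[-2,2]}(\Ps)g$ and $u_H:=(\Ps-1)^{-1}(g-g_L)$, defined by the spectral theorem. Then $\|u_H\|\le\|g\|$ and $\|\Ps u_H\|\le2\|g\|$. On $B_{R'}$, the function $v:=u-u_H$ satisfies $P_\hbar v=v+g_L$. By induction it is locally in the domain of every power of $P_\hbar$, and
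\begin{equation}\label{iter}
P_\hbar^jv=v+\sum_{i<j}(\Ps)^ig_L,\qquad\|P_\hbar^jv\|_{\cH(B_{R'})}\le2^{j+1}.
\end{equation}

\paragraph{Step 2: derivatives of $v$ where $P_\hbar=-\hbar^2\Delta$.}
Let $Y_s:=\{R_1+s<|x|<R'-s\}$. For $\nu\ge1/\eps$, Caccioppoli's inequality gives
\[
\|\nabla w\|_{L^2(Y_{s+\eps})}\le C\big(\nu\|w\|_{L^2(Y_s)}+\nu^{-1}\|\Delta w\|_{L^2(Y_s)}\big).
\]
So $[w]_s:=\sup_{j\ge0}\nu^{-2j}\|\Delta^jw\|_{L^2(Y_s)}$ satisfies $[\partial_iw]_{s+\eps}\le2C\nu[w]_s$. Fix a small $s_0>0$. For $\alpha\ne0$ take $\eps=s_0/|\alpha|$ and $\nu=2k+1/\eps$. Then $[v]_0\le2$ by \eqref{iter}, and $|\alpha|$ iterations give
\begin{equation}\label{derv}
\|\partial^\alpha v\|_{L^2(Y_{s_0})}\le2\big(C(k+|\alpha|)\big)^{|\alpha|}.
\end{equation}

\paragraph{Step 3: cutting off.}
Let $m:=\lceil k+\log\varrho\rceil$. Convolving fixed cutoffs with $\varphi_{2m,c}$, we obtain $\chi_0\in C_c^\infty(B_{r_3})$ and $\chi_\infty\in C_c^\infty(B_{R'}\setminus\overline{B_{r_2}})$ with values in $[0,1]$, gradients supported in $Y_{s_0}$, and $\chi_0+\chi_\infty=1$ on $B_R$. Their derivatives of order $|\alpha|\le2m+2l$ are bounded by $C_l(Cm)^{|\alpha|}$. For such $\alpha$ we also have $(k+|\alpha|)^{|\alpha|}\le C_l(3m)^{|\alpha|}$. Use \eqref{iter} where $\chi_0=1$, and \eqref{derv} with the Leibniz rule elsewhere. Since $\hbar m\ge1$, this gives
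\begin{equation}\label{pow}
\|(\Ps)^{m+l}\chi_0v\|+\|(\hbar^2\Delta)^{m+l}\chi_\infty v\|_{L^2(\mathbb T)}\le C_l(C_*\hbar m)^{2m+2l},
\end{equation}
with $C_*$ independent of $l$. Choose the constant in the definition of $\lambda$ so that $\lambda\ge eC_*\hbar m$. Let
\[
e_0:=1_{\{|t|>\lambda^2\}}(\Ps)\chi_0v,\qquad e_\infty:=1_{\{t>\lambda^2\}}(-\hbar^2\Delta_{\mathbb T})\chi_\infty v.
\]
By \eqref{pow} and the spectral theorem,
\begin{equation}\label{small}
\|(\Ps)^le_0\|+\|(\hbar^2\Delta)^le_\infty\|_{L^2(\mathbb T)}\le C_lm^{2l}e^{-2m}\le C_le^{-m}\le C_le^{-k}\|g\|.
\end{equation}
Fix a smooth $\gamma$ that vanishes near $\overline{B_{R_1}}$ and equals one outside $B_{r_1}$, and set
\[
u^0_\cA:=\chi_0v-e_0,\qquad u^\infty_\cA:=\gamma(\chi_\infty v-e_\infty),\qquad u_{H^2}:=u_H+e_0+\gamma e_\infty.
\]
These add up to $u$ on $B_R$. Parts (ii) and (iii) hold by construction and Parseval's identity. Parts (i) and (iv) follow from \eqref{small}, because $u^0_\cA=-e_0$ outside $B_{r_3}$ and $u^\infty_\cA=-\gamma e_\infty$ on $B_{r_2}$. For the last assertion, replace $(\chi_0,\chi_\infty)$ by $(\chi_0+\chi_\infty,0)$.\qed

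\section{Approximation in the classes $C^m_\omega$}\label{s:approx}

In \S\S\ref{s:approx}--\ref{s:FEM} we assume that $\kappa\ge k$ exceeds a large constant $\kappa_0$. This loses nothing, since replacing $\kappa$ by $\max\{\kappa,\kappa_0\}$ changes only the constants in the results. Put
\[
\widetilde\omega(t):=\omega(t)+\log(1+t)+3,\qquad N:=\lceil\widetilde\omega(\kappa)\rceil,\qquad\delta:=N/\kappa.
\]
By concavity $\widetilde\omega(t)/t$ is nonincreasing. Hence
\begin{equation}\label{N}
3\le N\le C\kappa,\qquad e^{-N}\le\kappa^{-1}e^{-\omega(\kappa)},\qquad\lambda\delta\le2\widetilde\omega(\lambda)\quad\text{for }\lambda\le\kappa.
\end{equation}
No constant in this section depends on the shape of $D$.

\begin{lemma}\label{bounded}
If $a\in C^m_\omega(D)$, then $|\partial^\alpha a_\kappa|\le C$ on $(D^c)^{c\delta}_\CC$ for $|\alpha|\le m-1$ and some small radius $c>0$.
\end{lemma}

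\begin{proof}
A polynomial $q$ of one variable satisfies Bernstein's bound $|q(is)|\le e^{|s|\deg q}\max_{[-1,1]}|q|$ for real $s$. Restricting to lines, a polynomial on $\R^d$ therefore satisfies
\[
|q(x+iy)|\le e^{2K|y|\deg q}\sup_{D^{1/K}}|q|,\qquad x\in D^{1/(2K)},\ y\in\R^d.
\]
Apply this to $q=\partial^\alpha(a_{2\lambda}-a_\lambda)$ for $\lambda=2^{-i}\kappa\ge1$, $i\ge1$. By \eqref{class} and \eqref{N}, if $|y|\le c\delta$ with $c$ small, then
\[
|q(x+iy)|\le Ce^{-\widetilde\omega(\lambda)}e^{Cc\widetilde\omega(\lambda)}\le C\lambda^{-1/2}.
\]
These bounds are summable in $i$. The remaining term, $a_\lambda$ with $\lambda\in[1,2)$, has bounded degree and size.
\end{proof}

Below, a product $\chi V$ is understood to be zero outside $\supp\chi$.

\begin{lemma}\label{band}
Let $V$ be holomorphic on $D^{c\delta}_\CC$ with $|V|\le e^{CN}$, and let $\chi\in C^\infty(\R^d)$ satisfy
\begin{equation}\label{chi}
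\|\partial^\alpha\chi\|_{W^{2,\infty}}\le C(C\kappa)^{|\alpha|},\qquad|\alpha|\le N.
\end{equation}
Then there is $W$, band-limited to $C\kappa$, with $\|W\|_{L^\infty(\R^d)}\le e^{CN}$ and
\[
|\partial^\alpha(W-\chi V)|\le e^{-2N}(C\kappa)^{|\alpha|}\quad\text{on }D\cup(\R^d\setminus\supp\chi),\qquad|\alpha|\le N.
\]
\end{lemma}

\begin{proof}
Let $v:=(1_{D^{c\delta/4}}*\varphi_{N,c\delta/8})\chi V\in C_c^\infty(\R^d)$. It equals $\chi V$ on the stated set. Since $N/\delta=\kappa$, Cauchy's estimates and \eqref{ehr} give $|\partial^\beta v|\le(C_*\kappa)^N$ for $|\beta|=N$.

Let $W$ have Fourier transform $\psi(\xi/\mu)\widehat v(\xi)$, where $\psi\in C_c^\infty(B_2)$ equals one on $B_1$, and $\mu=L\kappa$. A Schwartz function $w$ whose Fourier transform vanishes on $B_\mu$ satisfies Bohr's inequality $\|w\|_\infty\le C\mu^{-1}\max_i\|\partial_iw\|_\infty$, because the multipliers $(1-\psi(2\xi))\xi_i/|\xi|^2$ have integrable kernels. Applying this $N-|\alpha|$ times gives
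\[
\|\partial^\alpha(v-W)\|_\infty\le C(CC_*/L)^N\mu^{|\alpha|}.
\]
It remains to take $L$ large.
\end{proof}

\begin{lemma}\label{comp}
Let $\Phi\in C^2_\omega(D)$ take values in $\R^d$, and let $V$ be holomorphic on $\Phi(D)^{c\delta}_\CC$. For some $c'>0$,
\begin{equation}\label{near}
|\Phi_\kappa(z)-\Phi(x)|\le C|z-x|+C\kappa^{-2},\qquad x\in D,\ |z-x|<c'\delta,
\end{equation}
and $V\circ\Phi_\kappa$ is holomorphic on $D^{c'\delta}_\CC$. Moreover, for $|\alpha|\le2$ and almost every $x\in D$,
\begin{equation}\label{diff}
|\partial^\alpha(V\circ\Phi-V\circ\Phi_\kappa)(x)|\le C\kappa^{|\alpha|-2}e^{-\omega(\kappa)}\sup_{|z-\Phi(x)|<c/\kappa}|\nabla V(z)|.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{bounded} and \eqref{class} give \eqref{near}. Holomorphy follows because $\kappa^{-2}\le\delta/\kappa_0$. For \eqref{diff}, write
\[
V\circ\Phi-V\circ\Phi_\kappa=\int_0^1(\nabla V)\big(\Phi_\kappa+s(\Phi-\Phi_\kappa)\big)\cdot(\Phi-\Phi_\kappa)\,ds.
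\]
The argument of $\nabla V$ is bounded in $W^{2,\infty}$ and lies within $C\kappa^{-2}$ of $\Phi$. Each derivative costs at most $C\kappa$, by Cauchy's estimates on the first factor and by \eqref{class} on the second.
\end{proof}

We shall use the following consequence of Bernstein's inequality $\|\partial^\alpha W\|_\infty\le\mu^{|\alpha|}\|W\|_\infty$ and Taylor's theorem.
\begin{itemize}
\item[(T)] If $W$ is band-limited to $\mu\ge1$ and $L$ is given, then a Taylor polynomial of degree at most $C_L\mu$ approximates $W$ in $C^2$ of a fixed ball to within $e^{-L\mu}\|W\|_\infty$.
\end{itemize}

\begin{corollary}\label{closure}
(i) If $\Phi\in C^2_\omega(D)$ is a diffeomorphism and $a\in C^1_\omega(\Phi(D))$, then $a\circ\Phi\in C^1_\omega(D)$.

(ii) If $a\in C^1_\omega(D)$ is vector-valued and $H$ is holomorphic near $\overline{a(D)}$, then $H\circ a\in C^1_\omega(D)$.
\end{corollary}

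\begin{proof}
Consider $a_\kappa\circ\Phi_\kappa$ in (i) and $H\circ a_\kappa$ in (ii). By Lemma \ref{bounded} and Cauchy's estimates, $|\nabla a_\kappa|\le C/\delta\le C\kappa$ on a smaller complex neighbourhood. Together with \eqref{near}, this shows that both functions are holomorphic and bounded on $(D^c)^{c\delta}_\CC$ for small $c$. On $D^c$ they satisfy the error bounds \eqref{class} with $m=1$ and $\lambda=\kappa$, by \eqref{diff} in (i) and by the chain rule in (ii). Lemma \ref{band} with $\chi=1$, followed by (T), replaces them by polynomials of degree $O(\kappa)$.
\end{proof}

Directly from the definition, $C^m_\omega$ is an algebra and $\nabla C^2_\omega\subset C^1_\omega$. Hence a $C^2_\omega$ change of variables with uniformly invertible differential takes $C^1_\omega$ coefficients to $C^1_\omega$ coefficients, with controlled constants.

To keep track of $L^2$ norms we use pointwise majorants. Let $G:D\to[1,e^{CN}]$ be measurable. We say that \emph{$G$ dominates $V$ on $D$} if $V$ is holomorphic on $D^{c\delta}_\CC$ and
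\[
k|V(z)|+|\nabla V(z)|\le CG(x)e^{C\kappa|z-x|},\qquad x\in D,\ |z-x|<c\delta.
\]
Cauchy's estimates on polydiscs of radius comparable to $|\alpha|/\kappa$ then give
\begin{equation}\label{maj}
k|\partial^\alpha V|+|\nabla\partial^\alpha V|\le C(C\kappa)^{|\alpha|}G
\end{equation}
on $D$, for $|\alpha|\le N$. Conversely, if $V$ is entire and \eqref{maj} holds for all $\alpha$, summing the Taylor series shows that $G$ dominates $V$.

\begin{lemma}\label{transport}
Let $\Phi\in C^2_\omega(D)$ be a diffeomorphism, let $G$ dominate $V$ on $\Phi(D)$, and let $\chi$ satisfy \eqref{chi}. Put $G':=G\circ\Phi$ on $D$ and $G':=1$ elsewhere. There is $W$, band-limited to $C\kappa$, such that on $D\cup(\R^d\setminus\supp\chi)$ the pair $(W,G')$ satisfies \eqref{maj} for all $\alpha$, and
\[
|\partial^\alpha(W-\chi\,V\circ\Phi)|\le C\kappa^{|\alpha|-2}e^{-\omega(\kappa)}G',\qquad|\alpha|\le2.
\]
\end{lemma}

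\begin{proof}
By \eqref{near}, $G'$ dominates $V\circ\Phi_\kappa$ on $D$. In particular $|V\circ\Phi_\kappa|\le e^{CN}$ on $D_\CC^{c'\delta}$. Let $W$ be given by Lemma \ref{band} for this function. The error bound follows from \eqref{diff} and $e^{-2N}\le\kappa^{-2}e^{-\omega(\kappa)}$.

For $|\alpha|<N$, the bound \eqref{maj} holds for $\chi\,V\circ\Phi_\kappa$ by the Leibniz rule and \eqref{chi}. It holds for $W-\chi\,V\circ\Phi_\kappa$ because $\kappa e^{-2N}\le1\le G'$. For $|\alpha|\ge N$ it follows from Bernstein's inequality, because $\kappa e^{CN}\le C^{|\alpha|}$.
\end{proof}

\section{Proof of Theorem \ref{B} (the band-limited decomposition)}\label{s:B}

We prove a local result for
\[
\cL=-\nabla\cdot(A\nabla)+k\,b\cdot\nabla-k^2n,\qquad{\rm Re}(A\xi\cdot\overline\xi)\ge c|\xi|^2,
\]
where the coefficients may be complex and may depend on $k$. This includes $k^2(P_\hbar-1)$ outside the black box for every operator allowed in \cite{GLSW}.

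\begin{theorem}\label{local}
Let $\cO_+$ and $\Gamma$ be as for a scatterer of class $\omega$, let $X\Subset X'$ be bounded open sets, and let $A,b,n\in C^1_\omega(X'\cap\Omega)$ for every piece $\Omega$. Suppose that $\cL u=f$ weakly in $X'\cap\cO_+$, with the boundary conditions on $X'\cap\partial\cO_+$, and that
\[
\|u\|_{H^1_k(X'\cap\cO_+)}+k^{-1}\|f\|_{L^2}\le1.
\]
Then, for each piece $\Omega$ and each $\kappa\ge k$, there are $u_\cA$ band-limited to $C\kappa$ and $G:X\cap\Omega\to[1,e^{CN}]$ such that $\|G\|_{L^2}\le C$, the pair $(u_\cA,G)$ satisfies \eqref{maj} on $X\cap\Omega$ for all $\alpha$, and
\[
\|u-u_\cA\|_{H^2_k(X\cap\Omega)}\le C\big(\|f\|_{L^2}+e^{-\omega(\kappa)}\big).
\]
The constants depend on the coefficients only through their class and ellipticity constants.
\end{theorem}

Theorem \ref{B} follows on taking $X=B_R$ and $X'=B_{R+1}$, and normalising $\|f\|_{L^2}=1/(2\Csol)$.

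\subsection{The case of a flat boundary}

Let $H_\pm:=\{\pm x_d>0\}$. We consider three configurations of a domain $\Sigma$ and its \emph{sides}:
\begin{itemize}
\item $\Sigma=\R^d$, with the single side $\R^d$;
\item $\Sigma=H_+$, with the single side $H_+$ and a Dirichlet or Neumann condition;
\item $\Sigma=\R^d$, with sides $H_\pm$ and transmission conditions.
\end{itemize}
Sobolev norms are taken side by side, and $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{flat}
Let the hypotheses of Theorem \ref{local} on $\cL$, $u$ and $f$ hold on $B_{4r}\cap\Sigma$, with sides in place of pieces. Let $H$ be a side and $D:=B_r\cap H$. Then $u=w+V$ on $D$, where $\|w\|_{H^2_k(D)}\le C(\|f\|+e^{-\omega(\kappa)})$ and $V$ is dominated on $D$ by some $G$ with $\|G\|_{L^2(D)}\le C$.
\end{lemma}

\begin{proof}
Write $\tau:=\|f\|+e^{-\omega(\kappa)}\le2k$.

\emph{Step 1: replacing the coefficients.} Fix $\chi\in C_c^\infty(B_{3r};[0,1])$ equal to one on $B_{2r}$. On each side put
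\[
\widetilde A:=\chi A_\kappa+(1-\chi)I,\qquad\widetilde b:=\chi b_\kappa,\qquad\widetilde n:=\chi n_\kappa.
\]
These are uniformly Lipschitz on each side, and $\widetilde A$ is uniformly elliptic. The corresponding operator is
\[
\widetilde\cL=\big(-\nabla\cdot(\widetilde A\nabla)+k^2\big)+\mathcal M,\qquad\|\mathcal Mw\|\le Ck\|w\|_{H^1_k}.
\]
Let $w=T(g,J)$ be the solution, in $H^1(\Sigma)$ or $H^1_0(\Sigma)$ as appropriate, of
\[
\int_\Sigma\widetilde A\nabla w\cdot\nabla\overline\phi+k^2w\overline\phi=\int_\Sigma g\overline\phi+J\cdot\nabla\overline\phi\qquad\text{for all }\phi\text{ in that space}.
\]
Coercivity, tangential difference quotients and the equation give the standard estimate
\begin{equation}\label{H2}
\|T(g,J)\|_{H^2_k}\le C\big(\|g\|+\|J\|_{H^1_k}\big);
\end{equation}
compare \cite[Theorems 4.18 and 4.20]{Mc}. The local form of the same argument gives $\|\nabla^2u\|_{L^2(B_{3r})}\le Ck$.

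By \eqref{class} and $k\le\kappa$, the field $J:=\chi(A_\kappa-A)\nabla u$ therefore satisfies $\|J\|_{H^1_k}\le Ce^{-\omega(\kappa)}$. The change in the lower-order terms, applied to $u$, is $O(e^{-\omega(\kappa)})$ in $L^2(B_{2r})$. Thus $w_0:=T(0,J)$ satisfies
\[
\widetilde\cL(u-w_0)=g_0\ \text{ on }B_{2r}\cap\Sigma,\qquad\|w_0\|_{H^2_k}+\|g_0\|\le C\tau,
\]
with the homogeneous boundary or transmission conditions of $\widetilde\cL$. Extend $g_0$ by zero.

\emph{Step 2: removing the high frequencies of the data.} On each side, let $\Pi$ be the operator that extends by even reflection (if the side is a half-space), applies the Fourier multiplier $1_{B_\mu}$, and restricts. It is an orthogonal projection on $L^2(\Sigma)$, and $\|(1-\Pi)\phi\|\le\mu^{-1}\|\nabla\phi\|$. By coercivity, $T_1g:=T((1-\Pi)g,0)$ satisfies $\|T_1g\|_{H^1_k}\le C\mu^{-1}\|g\|$.

Choose $\mu=Ck$ so that $\|\mathcal MT_1\|_{L^2\to L^2}\le1/2$, and put
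\[
g:=(1+\mathcal MT_1)^{-1}g_0,\qquad w:=w_0+T_1g,\qquad V:=u-w.
\]
Then $\widetilde\cL T_1g=g_0-\Pi g$, and $\|w\|_{H^2_k}\le C\tau$ by \eqref{H2}. Hence
\[
\widetilde\cL V=q:=\Pi g\ \text{ on }B_{2r}\cap\Sigma,\qquad\|V\|_{H^1_k(B_{2r}\cap\Sigma)}\le C.
\]
On each side $H'$, $q$ is the restriction of a function $q_{H'}$ band-limited to $Ck$, with $\|q_{H'}\|_{L^2(\R^d)}\le Ck$.

\emph{Step 3: analytic continuation.} The function $\mathsf v(x,s,t):=e^{k(s+it)}V(x)$ of $d+2$ real variables solves
\[
-\nabla\cdot(\mathsf A\nabla\mathsf v)=e^{k(s+it)}q,\qquad
\mathsf A:=\begin{pmatrix}A_\kappa&0&0\\-b_\kappa^T&n_\kappa+L&0\\0&0&L\end{pmatrix},
\]
for $x\in B_{2r}\cap\Sigma$, with the same conditions on $\{x_d=0\}$. For a large constant $L$ the matrix $\mathsf A$ is uniformly elliptic. By Lemma \ref{bounded} it is bounded on complex balls of radius $c\delta$.

Let $x\in D$ and $0<\varrho\le c\delta$, where $c\delta\le r/2$. Let $c_0$ be the constant in Lemma \ref{analytic}. If $x$ is within $c_0\varrho/2$ of $\partial H$, apply that lemma, rescaled, on the ball of radius $\varrho$ about the nearest point of $\partial H$ (with $s=t=0$). Otherwise apply it on the ball of radius $c_0\varrho/2$ about $(x,0,0)$. In both cases $V|_H$ extends holomorphically to $\{|z-x|<c_1\varrho\}$. Since $\partial_s\mathsf v=k\mathsf v$, it satisfies $k|V|+|\nabla V|\le Ce^{Ck\varrho}G_\varrho(x)$ there, where
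\[
G_\varrho(x):=\varrho^{-d/2}\|V\|_{H^1_k(B(x,2\varrho)\cap\Sigma)}+\varrho\sum_{H'}\sum_\alpha\frac{(2\varrho)^{|\alpha|}}{\alpha!}|\partial^\alpha q_{H'}(x)|.
\]
These local extensions agree because $D$ is convex.

Take $\varrho_m:=cm/\kappa$ for $1\le m\le N$. Fubini's theorem, Bernstein's inequalities and $k\le\kappa$ give
\[
\|G_{\varrho_m}\|_{L^2(D)}\le e^{Cm},\qquad\|G_{\varrho_m}\|_{L^\infty(D)}\le\kappa^{d/2}e^{Cm}.
\]
For a large constant $L'$, the function $G:=1+\sum_{m=1}^Ne^{-L'm}G_{\varrho_m}$ thus satisfies $\|G\|_{L^2}\le C$ and $G\le e^{CN}$. Given $z$ with $|z-x|<c_1\varrho_N$, use the least $m$ with $|z-x|<c_1\varrho_m$. Since $m\le1+C\kappa|z-x|$, we conclude that $G$ dominates $V$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Cover $\overline{X\cap\Omega}$ by finitely many sets $U_i=\Phi_i^{-1}(B_{r_i})$ with $\Phi_i^{-1}(B_{4r_i})\subset X'$. Away from $\Gamma$, the map $\Phi_i$ is a translation. At $\Gamma$, it is a rigid motion followed by a map $(x',x_d)\mapsto(x',x_d-\gamma(x'))$ that flattens $\Gamma$. Thus $\Phi_i^{\pm1}\in C^2_\omega$, and $\Phi_i(U_i\cap\Omega)=B_{r_i}\cap H$ for a side $H$.

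By Corollary \ref{closure} the transformed equation satisfies the hypotheses of Lemma \ref{flat}, up to a constant factor in the normalisation. So $u=(w_i+V_i)\circ\Phi_i$ on $U_i\cap\Omega$, with $V_i$ dominated by some $G_i$.

Take fixed smooth functions, compactly supported in the $U_i$, whose sum is one near $\overline{X\cap\Omega}$. Convolve them with $\varphi_{N,c}$ for small $c$. The resulting $\chi_i$ keep these properties, and they satisfy \eqref{chi} because $N\le C\kappa$. Let $W_i$ and $G_i'$ be given by Lemma \ref{transport} with $D=U_i\cap\Omega$, and put $u_\cA:=\sum_iW_i$ and $G:=\sum_iG'_i$. Then \eqref{maj} holds on $X\cap\Omega$ for all $\alpha$, $\|G\|_{L^2}\le C$, and
\[
u-u_\cA=\sum_i\chi_i\,w_i\circ\Phi_i+\sum_i(\chi_i\,V_i\circ\Phi_i-W_i).
\]
In $H^2_k$ the first sum is $O(\|f\|+e^{-\omega(\kappa)})$. The second is $O(e^{-\omega(\kappa)})$, since $k\le\kappa$.\qed

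\section{Proof of Theorem \ref{B1} (quasioptimality of the $hp$-FEM)}\label{s:FEM}

We use two known results.

\paragraph{The duality argument.} Let $\eta_*$ be the supremum of $\min_{v\in V_{h,p}}\|u-v\|_{H^1_k}$ over solutions of \eqref{pde} with $\|f\|_{L^2}=1$. If $k\eta_*$ is smaller than a constant independent of $k$, then the Galerkin method is quasioptimal with constant $2C_{\rm cont}/A_{\min}$; see \cite[\S5.1]{GLSW} or \cite[Lemma 6.4]{LSW22}. Here we use that adjoint solutions are complex conjugates of solutions.

\paragraph{Projection-based interpolation.} By \cite[Theorems 2.10 and 2.13]{MR} (see also \cite[Theorem B.4]{MS10}), there is a linear projection $\widehat\Pi:H^2(\widehat T)\to\mathbb P_p$ with
\[
p\|v-\widehat\Pi v\|_{L^2}+\|v-\widehat\Pi v\|_{H^1}\le Cp^{-1}\inf_{q\in\mathbb P_p}\|v-q\|_{H^2}.
\]
The trace of $\widehat\Pi v$ on a vertex, edge or face is determined by the trace of $v$ there, in a way invariant under isometries. Applied element by element to a function $u\in\cV$ that is piecewise $H^2$, it gives $Iu\in V_{h,p}$. By scaling, when $hk\le p$,
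\begin{equation}\label{interp}
\|u-Iu\|_{H^1_k(T)}\le C\frac hp\inf_{q\in\mathbb P_p}\|\nabla^2(u\circ\Phi_T-q)\|_{L^2(\widetilde T)},\qquad\widetilde T:=L_T\widehat T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B1}]
Normalise $\|f\|=1/(2\Csol)$, and take $u_\cA$ and $G$ from Theorem \ref{local}. Then $G$ dominates $u_\cA$ on each element $T$. Lemma \ref{transport}, with $\Phi=\Phi_T$ and $\chi=1$, gives a band-limited $W_T$ with
\[
\|\nabla^2(u\circ\Phi_T-W_T)\|_{L^2(\widetilde T)}\le C\|u-u_\cA\|_{H^2_k(T)}+Ce^{-\omega(\kappa)}\|G\|_{L^2(T)}.
\]
Choose $x_T\in\widetilde T$ with $|\widetilde T|^{1/2}G(\Phi_T(x_T))\le C\|G\|_{L^2(T)}$. Let $q$ be the Taylor polynomial of degree $p$ of $W_T$ at $x_T$. By \eqref{maj} at $x_T$, if $h\kappa/p$ is small,
\[
\|\nabla^2(W_T-q)\|_{L^2(\widetilde T)}\le C\kappa\sum_{m\ge p-1}\frac{(C\kappa h)^m}{m!}\|G\|_{L^2(T)}\le C\kappa\Big(\frac{C\kappa h}p\Big)^{p-1}\|G\|_{L^2(T)}.
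\]
Insert both bounds in \eqref{interp}, square and sum over $T$, and undo the normalisation. This gives
\[
k\eta_*\le C\frac{hk}p\big(1+\Csol e^{-\omega(\kappa)}\big)+Ck\Csol\Big(\frac{C\kappa h}p\Big)^p.
\]
Under \eqref{thr} the right-hand side is at most $2Cc+C(Ce^{1/\eps}c)^p$, which is as small as required when $c$ is small.
\end{proof}

\section{Proofs of Theorem \ref{C} and Corollary \ref{cor} (the lower bounds)}\label{s:C}

\subsection{Preliminaries}

The hypothesis on $\omega$ implies that $C^m_{\omega_0}\subset C^m_\omega$ and, since $\omega_0(t)=O(t)$, that $\omega(t)=o(t)$. In both parts of the theorem, $S_je^{-\omega(\lambda_j)}\to\infty$. In part (i) we put $V_j:=\{0\}$.

\paragraph{The changes of variables.} Call a real vector field $Y$ \emph{admissible} if $\|Y\|_{C^1(\R^d)}<\eps_0$. Here $\eps_0$ is so small that ${\rm Lip}(\zeta Y)\le1/2$ and ${\rm Lip}(\zeta)\|Y\|_\infty\le1/2$. Then $F_Y:={\rm id}+\zeta Y$ is uniformly bi-Lipschitz, preserves $Z:=\{\zeta\ne0\}$, and satisfies
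\begin{equation}\label{zeta}
\tfrac12|\zeta|\le|\zeta\circ F_Y|\le\tfrac32|\zeta|.
\end{equation}
Fix a finite union $U$ of closed dyadic cubes with $\{|\zeta|\ge\theta/3\}\subset U\subset Z$. All distances below are in $L^2(U)$. By \eqref{zeta}, $F_Y(U)$ stays in a fixed compact subset of $Z$ and contains $\{|\zeta|\ge\theta/2\}$. On the latter set $\zeta\nabla\phi_j$ has norm at least $\theta/2$. Hence, for all admissible $Y$,
\begin{equation}\label{mass}
\|\zeta\,(\nabla\phi_j)\circ F_Y\|_{L^2(U)}\ge c_1>0.
\end{equation}
Integrating along the segment between admissible fields gives
\begin{equation}\label{lip}
\|\psi\circ F_Y-\psi\circ F_{Y'}\|_{L^2(U)}\le C_1\|Y-Y'\|_\infty\|\nabla\psi\|_{L^2(Z)}.
\end{equation}

\paragraph{The random fields.} Fix a real Schwartz function $\beta$, band-limited to $1$, with $\beta\ge1$ on $[0,1]^d$. Let
\[
b(x):=\sum_{\nu\in\mathbb Z^d}\xi_\nu\beta_\nu(x),\qquad\beta_\nu(x):=\beta(\lambda_jx-\nu),
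\]
where the $\xi_\nu$ are independent and uniform in $\{\pm1\}^d$. Every realisation is band-limited to $\lambda_j$ and satisfies $\|b\|_\infty\le C_2$. Put $\eta_1:=c_1/(8C_1C_2)$, and define the set of approximate solutions
\[
\Psi_j(M):=\big\{\psi\in H^1(Z):\ \|\psi-\phi_j\|_{H^1_k(Z)}\le\eta_1,\ \|\cL\psi\|_{L^2(Z)}\le M/S_j\big\}.
\]

\paragraph{Auxiliary spaces.} Divide $U$ into dyadic cubes of side $\ell\le1$. Let $Q_{\ell,p}$ be the space of functions that are polynomials of degree less than $p$ in each variable on each cube. Its dimension is $|U|(p/\ell)^d$. The Legendre projection $\pi$ onto degree less than $p$ on $(-1,1)$ satisfies $\|v-\pi v\|^2\le\frac{(p-m)!}{(p+m)!}\|v^{(m)}\|^2$ \cite[Theorem 3.11]{Sch}. Applying this in each variable gives
\begin{equation}\label{leg}
\dist(v,Q_{\ell,p})\le(\ell/p)^m\sum_{i=1}^d\|\partial_i^mv\|_{L^2(U)},\qquad1\le m\le p.
\end{equation}

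\subsection{One step of the construction}

\begin{lemma}\label{step}
Let $Y_0$ be admissible and band-limited, let $M\ge1$, and let $\eps>0$ be sufficiently small. There are $\ell\le1/(eM)$ and $\sigma>0$ such that the following holds for all large $j$, with
\[
p:=\lceil\sigma\lambda_j\rceil,\qquad t:=\eps\lambda_j^{-2}e^{-\omega(\lambda_j)},\qquad W_j:=V_j|_U+Q_{\ell,p}.
\]
There are $y\in B_\eps$ and a realisation $b$ such that $Y:=Y_0+y+tb$ is admissible and
\[
\dist(\psi\circ F_Y,W_j)\ge c_1t/4\qquad\text{for all }\psi\in\Psi_j(M).
\]
\end{lemma}

\begin{proof}
We have $\|y+tb\|_{C^1}\le C\eps$, so $Y$ is admissible. Write $F^y:=F_{Y_0+y}$. All $o(\cdot)$ terms refer to $j\to\infty$ and are uniform in $y$, $b$ and $\psi$.

\emph{Step 1: without $b$, approximate solutions are close to $W_j$.} By Corollary \ref{closure}, the pull-backs by $F^y$ are of class $\omega_0$, uniformly in $y$. Apply Theorem \ref{local} to $\psi\circ F^y$, with weight $\omega_0$, $X'=Z$ and $\kappa=p$; note that $p\ge k_j$ for large $j$. On $U$ this gives $\psi\circ F^y=w+u_\cA$, where
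\[
\|w\|_{H^2}\le C'\big(S_j^{-1}+e^{-\omega_0(\sigma\lambda_j)}\big)=o(e^{-\omega(\lambda_j)}),\qquad\|\partial^\alpha u_\cA\|_{L^2}\le C'(C'p)^{|\alpha|},
\]
and $C'$ is independent of $\sigma$. Fix $\ell$ with $\ell\max\{C',M\}\le1/e$. Apply \eqref{leg} to $w$ with $m=2$ and to $u_\cA$ with $m=p$. For each fixed $\sigma$ we get
\begin{equation}\label{close}
\dist(\psi\circ F^y,W_j)\le o(t)+dC'e^{-p}=o(t).
\end{equation}

\emph{Step 2: the first-order effect of $b$ is far from $W_j$.} Let $g_y:=1_U\zeta\,(\nabla\phi_j)\circ F^y$. By \eqref{mass},
\[
\mathbb E\|b\cdot g_y\|^2=\int|g_y|^2\sum_\nu\beta_\nu^2\ge c_1^2.
\]
Let $(w_i)$ be an orthonormal basis of $W_j$, and let $P_W$ be the orthogonal projection onto $W_j$. By the Cauchy--Schwarz inequality,
\[
\mathbb E\|P_W(b\cdot g_y)\|^2=\sum_{i,\nu}\Big|\int\beta_\nu g_y\overline{w_i}\Big|^2\le\sum_{i,\nu}\|\beta_\nu\|_{L^1}\int|\beta_\nu||g_y|^2|w_i|^2\le C\lambda_j^{-d}\sum_i\int|g_y|^2|w_i|^2.
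\]
We have $F^y(x)=F^0(x)+\zeta(x)y$, and $|\zeta|$ is bounded below on $U$. So, for every $x$, the mean of $|g_y(x)|^2$ over $y\in B_\eps$ is at most $C\eps^{-d}$. The mean of the last display over $y$ is therefore at most
\[
C(\eps\lambda_j)^{-d}\dim W_j\le C\big(\sigma/(\eps\ell)\big)^d+o(1).
\]
Fix $\sigma$ so that this is at most $c_1^2/2$ for large $j$. Then some $y$ and $b$ satisfy $\dist(b\cdot g_y,W_j)\ge c_1/2$.

\emph{Step 3: conclusion.} Interior regularity gives $\|\nabla^2\phi_j\|_{L^2}\le Ck_j$ on compact subsets of $Z$. Apply Taylor's formula to $\phi_j$, and \eqref{lip} to $\psi-\phi_j$:
\[
\|\psi\circ F_Y-\psi\circ F^y-t\,b\cdot g_y\|_{L^2(U)}\le Ct^2k_j+C_1C_2\eta_1t=o(t)+c_1t/8.
\]
With \eqref{close} and Step 2, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\paragraph{Construction of $F$.} Start from $Y_0=0$ and apply Lemma \ref{step} for $M=1,2,\dots$, each time to the field produced by the previous step. This yields $\eps_M$, $\ell_M$, $p_M$, $t_M$, $y_M$, $b_M$ and increasing indices $j_M$. By the hypotheses of the theorem, we can take $j=j_M$ so large that
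\begin{align}
\kappa_j\le p_M\quad\text{and}\quad Mp_M^{-2}S_j^{-1}+Me^{M\kappa_j-p_M}&<c_1t_M/8\qquad\text{in part (i)},\label{ci}\\
M(p_Mk_jS_j)^{-1}&<c_1t_M/8\qquad\text{in part (ii)}.\label{cii}
\end{align}
Each $\eps_M$ is chosen after the earlier steps are complete. By \eqref{lip} we can take it so small that $\sum_M\eps_M<\infty$, that $Y:=\sum_M(y_M+t_Mb_M)$ is admissible, and that $F:=F_Y$ satisfies
\begin{equation}\label{far}
\dist(\psi\circ F,W_{j_M})\ge c_1t_M/8\qquad\text{for all }M\text{ and all }\psi\in\Psi_{j_M}(M).
\end{equation}

To see that $Y\in C^2_\omega$, let $\lambda\ge1$ and omit from $Y$ the terms $t_Mb_M$ with $\lambda_{j_M}>\lambda$. Their derivatives of order $|\alpha|\le2$ sum to at most $C\lambda^{|\alpha|-2}e^{-\omega(\lambda)}$. What remains is uniformly bounded and band-limited to $\lambda$, so (T) applies. By Corollary \ref{closure}, the pull-back by $F$ is of class $\omega$.

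\paragraph{Part (i).} Suppose that \eqref{weakdec} holds with a constant $M_0$ for all large $j$. Take $M\ge dM_0$ large, and $j=j_M$. Apply \eqref{leg} to $u_{H^2}$ with $m=2$ and to $u_\cA$ with $m=p_M$, using $\ell_MM\le1/e$. By \eqref{ci}, $\dist(\phi_j\circ F,W_j)<c_1t_M/8$. This contradicts \eqref{far}, because $\phi_j\in\Psi_j(M)$.

\paragraph{Part (ii).} Suppose that, for all large $j$, the method is quasioptimal with constant $M_0\ge1$, and that $v:=\mathcal G(\phi_j\circ F)$ is within $\eta$ of $\phi_j\circ F$. We first show that $v$ has a small residual against \emph{all} test functions; compare \cite{TV}. Let $a_F$ be the form of the pull-back. Since $\overline v\in V_j$, symmetry gives, for $w\in\cV$,
\[
a_F(v,\overline w)=a_F(w,\overline v)=a_F(\mathcal Gw,\overline v)=a_F(v,\overline{\mathcal Gw})=a_F(\phi_j\circ F,\overline{\mathcal Gw}).
\]
The right-hand side is at most $C\|f_j\|\|\mathcal Gw\|_{L^2}$ in modulus, and $\|\mathcal G\|\le2M_0$. Hence $v':=v\circ F^{-1}$ satisfies
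\[
|a(v',w)|\le CM_0(k_jS_j)^{-1}\|w\|_{H^1_k}.
\]
Let $z\in H^1_0(Z)$ solve $-\nabla\cdot(A\nabla z)+k_j^2nz=\cL v'$ in $Z$, and put $\psi:=v'-z$. Then
\[
\|z\|_{H^1_k}\le\frac{CM_0}{k_jS_j},\qquad\|\cL\psi\|_{L^2(Z)}=\|2k_j^2nz\|\le\frac{CM_0}{S_j},\qquad\|\psi-\phi_j\|_{H^1_k(Z)}\le C_3\eta+o(1),
\]
where $C_3$ depends only on $d$. We fix $\eta:=\eta_1/(2C_3)$.

For large $M$ and $j=j_M$ we then have $\psi\in\Psi_j(M)$. But $\psi\circ F=v-z\circ F$ with $v\in V_j$. So \eqref{leg} with $m=1$ and \eqref{cii} give
\[
\dist(\psi\circ F,W_j)\le CM_0(p_Mk_jS_j)^{-1}<c_1t_M/8,
\]
contradicting \eqref{far}.\qed

\subsection{Proof of Corollary \ref{cor}}

\begin{lemma}\label{examples}
After discarding finitely many $j$, Assumption \ref{large} holds in the following cases.

(a) The scatterer is of class $\omega_0$, with $\Gamma=\emptyset$ and $\omega_0(t)=O(t^{1/s_0})$ for some $s_0>1$. The sequence $k_j\to\infty$ is any one with $\Csol(k_j)\to\infty$, and $S_j=\Csol(k_j)/2$.

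(b) $\cO_-=\emptyset$ and $\Gamma=\partial B_2$. In $B_2$, $A=\mathsf c^{d-2}I$ and $n=\mathsf c^d$, where $\mathsf c:=2/(1+|x|^2)$; outside, $A=I$ and $n=1$. Here $\omega_0(t)=t$, $k_j^2=j(j+d-1)$, and $S_j=e^{ck_j}$ for some $c>0$.

Moreover, $\Csol(k_j)\ge e^{ck_j}$ for every scatterer that agrees with (b) in $B_2$.
\end{lemma}

\begin{proof}
For a normalised solution, testing the equation with $\zeta^2\phi_j$ gives $k_j^2\|\zeta\phi_j\|^2\le C\|\zeta\nabla\phi_j\|^2+C/k_j$. It therefore suffices to bound $\|\phi_j\|_{H^1_k}$ from below on a set where $\zeta\ge1$.

(a) Choose normalised solutions with $\|f_j\|\le2/\Csol(k_j)$. Let $\chi\in C_c^\infty(B_R)$ equal one near $\overline{B_{R_1}}$, and let $\zeta\in C_c^\infty(B_R)$ be a Gevrey-$s_0$ cutoff equal to one on $\supp\chi$. The function $(1-\chi)\phi_j$ is an outgoing solution of the free equation with data $(1-\chi)f_j+[\Delta,\chi]\phi_j$. Since $\Csol$ is bounded for the free equation, $1\le C\|\phi_j\|_{H^1_k(\supp\chi)}+o(1)$.

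(b) This is Maxwell's fish-eye: $n^{-1}\nabla\cdot(A\nabla)$ is the Laplacian of the round sphere in stereographic coordinates. The spherical harmonic $E_j:=(\mathsf c(x)(x_1+ix_2))^j$ therefore solves $\cL E_j=0$ in $B_2$. For $|x|\ge3/2$ we have $|E_j|+|\nabla E_j|\le Cj(12/13)^j$. Also $\|E_j\|_{L^2(B_{3/2})}\ge cj^{-d/2}$, since $E_j(1,0,\dots,0)=1$ and $|\nabla E_j|\le Cj$.

Let $\phi_j$ be the normalisation of $\chi E_j$, where $\chi\in C_c^\infty(B_2)$ equals one on $B_{3/2}$. It is compactly supported, hence outgoing. Its data are exponentially small, and $\|\phi_j\|_{H^1_k(B_{3/2})}\to1$. Take $\zeta=\max\{4-|x|^2,0\}$. The construction does not involve the coefficients outside $B_2$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $s_0>1$, use a Gevrey-$s_0$ cutoff outside $B_2$ to join the fish-eye to $A=I$, $n=1$. The resulting medium has $\Gamma=\emptyset$, is of class $t^{1/s_0}$, and has $\Csol(k_j)\ge e^{ck_j}$ along the sequence in (b).

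(i) Apply Theorem \ref{C} and Lemma \ref{examples}(a) to this medium, with $1<s_0<s$, $\omega=t^{1/s}$ and $\lambda_j=(ck_j/2)^s$.

(ii) Use Lemma \ref{examples}(b). Since $\omega(t)=o(t)$, we can let $\lambda_j/k_j\to\infty$ so slowly that $\omega(\lambda_j)+\log\lambda_j=o(k_j)$. Theorem \ref{C} then applies.

(iii) Use the medium above with $s_0=2$. The function $\Csol$ is continuous, is exponentially large along one sequence, and is polynomially bounded along another by \cite{LSW21}. By the intermediate value theorem we can choose a new sequence $(k_j)_{j\ge j_0}$ with
\[
k_{j+1}\ge2k_j,\qquad\Csol(k_j)=k_j^{j^3},\qquad k_j^{j^3+1}\le S(k_j).
\]
Put $\lambda_j:=k_j^j$ and $\omega(t):=\sum_i\log(1+t/\lambda_i)$. This is a weight with $\omega(t)=O(\log^2t)$ and $\omega(t)/\log t\to\infty$. Also $\omega(\lambda_j)\le2j^2\log k_j$ for large $j$. So both parts of Theorem \ref{C} apply, and the resulting media are $C^\infty$. For large $j$ their solution operators have norm at most $Ck_j^{j^3}\le S(k_j)$.
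\end{proof}

\appendix
\section{Analytic regularity with uniform constants}

The following lemma is classical; see \cite{MN} for the interior and Dirichlet cases. We include a proof, using the parameter trick of \cite{An}, to cover all the boundary conditions and to show what the constants depend on. Let $\mathcal B_r$ be the ball of radius $r$ in $\R^{d+2}$, with sides determined by $x_d$ as in \S\ref{s:B}.

\begin{lemma}\label{analytic}
Suppose that, on each side of $\mathcal B_1$, $\mathsf A$ and $\mathsf q$ are restrictions of holomorphic functions on the complex unit ball, bounded there by $K$ and $Q$ respectively. Suppose also that ${\rm Re}(\mathsf A\xi\cdot\overline\xi)\ge|\xi|^2/K$ on the side. Let $\mathsf v\in H^1$ solve $-\nabla\cdot(\mathsf A\nabla\mathsf v)=\mathsf q$ weakly, with the homogeneous boundary or transmission conditions. Then, from each side, $\mathsf v$ extends holomorphically to $\{|z|<c_0\}$, and there
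\[
|\nabla\mathsf v|\le CI,\qquad I:=\|\nabla\mathsf v\|_{L^2}+Q.
\]
The constants $c_0\le1$ and $C$ depend only on $K$ and $d$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, after shrinking the ball and rescaling we may assume that each extension of $\mathsf A$ is uniformly elliptic on the whole complex ball. After subtracting a constant (except in the Dirichlet case), Poincar\'e's inequality gives $\|\mathsf v\|_{H^1}\le CI$.

Fix $\chi\in C_c^\infty(\mathcal B_{3/4})$ equal to one on $\mathcal B_{1/2}$. Let $y$ be a small real vector parallel to $\{x_d=0\}$, or any small real vector in the interior case. The map $\Theta_y:={\rm id}+\chi y$ is a diffeomorphism preserving the sides. The function $\mathsf v\circ\Theta_y$ solves the pulled-back problem and equals $\mathsf v$ near the unit sphere. The pulled-back coefficients and data extend holomorphically to complex $|y|<c$, and the problem stays uniformly coercive. By the Lax--Milgram theorem, $y\mapsto\mathsf v\circ\Theta_y$ extends to a holomorphic $H^1$-valued map bounded by $CI$. On $\mathcal B_{1/2}$ the map $\Theta_y$ is a translation, so Cauchy's estimates give
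\[
\|\partial^\alpha\mathsf v\|_{H^1(\mathcal B_{1/2})}\le C^{|\alpha|+1}\alpha!\,I
\]
for tangential derivatives. In the interior case every derivative is tangential, and Sobolev embedding completes the proof.

In the other cases fix a side $H$. The equation expresses $\partial_d^2\mathsf v$ through $\mathsf q$, $\nabla\mathsf v$ and tangential derivatives of $\nabla\mathsf v$, so the same bounds hold in $H^2(\mathcal B_{1/2}\cap H)$. By the trace and Sobolev theorems, the Cauchy data of $\mathsf v|_H$ on $\{x_d=0\}$ extend holomorphically to a fixed complex ball, with bound $CI$. The linear Cauchy--Kovalevskaya theorem gives a holomorphic solution $\mathsf v'$ with these data, on a fixed smaller ball and with bound $CI$. On the real points of that ball, $1_H(\mathsf v-\mathsf v')$ is an $H^2$ solution of the homogeneous equation with the coefficients extended from $H$. It is analytic by the interior case and vanishes on half of the ball. Hence it is zero.
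\end{proof}

\end{document}
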